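\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[2-Local derivations on matrix algebras]{2-Local derivations on
matrix algebras over unital algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayupov and Kudaybergenov showed that 2-local derivations on
$M_{2^n}(\A)$, $n\geq 2$, are derivations when $\A$ is a unital
semi-prime Banach algebra all of whose derivations are inner. We give a
short proof of this theorem by a calculation with $2\times2$-matrices.
It quotes no other result and uses no property of $\A$ except the
existence of a unit. One further lemma extends it to every matrix size
$m\geq2$, and the theorem on $AW^\ast$-algebras follows.
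\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an associative algebra. By a \emph{derivation} on $\A$ we
mean a linear map $D:\A\to\A$ satisfying $D(xy)=D(x)y+xD(y)$. It is
\emph{inner} if it has the form $x\mapsto ax-xa$ with $a\in\A$. A map
$\Delta:\A\to\A$, of which no linearity is required, is a \emph{2-local
derivation} if any two elements $x,y$ admit a derivation $D_{x,y}$ that
coincides with $\Delta$ at both of them.

This notion is due to \v{S}emrl \cite{Sem}, who proved that such maps on
$B(H)$ are derivations when $H$ is a separable infinite-dimensional
Hilbert space. Kim and Kim \cite{KK} gave a short proof for complex
matrices. Matrices over commutative algebras were treated in
\cite{AKA13,HLQ}.

For noncommutative coefficients, Ayupov and Kudaybergenov
\cite[Theorem~2.1]{AK} obtained the following result: \emph{if $\A$ is a
unital semi-prime Banach algebra on which all derivations are inner, and
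$n\geq2$, then every 2-local derivation on $M_{2^n}(\A)$ is a derivation.}
Their proof has fifteen lemmas. It deals with diagonal matrices by means
of Bre\v{s}ar's theorem on Jordan derivations \cite{Bre88}, and reaches
the remaining matrices through the invertibility of $1+x$ for $\|x\|<1$
and an induction on $n$. They asked whether the norm can be dispensed with
\cite[Problem~2.17]{AK}.

The theorem was later extended to all sizes $m\geq3$ and to
bimodule-valued maps by He, Li, An and Huang \cite{HLAH} and by Ayupov,
Kudaybergenov and Alauadinov \cite{AKA17}. Both papers assume a Banach
algebra together with a condition on its Jordan derivations. The proof in
\cite{AKA17}, in twelve lemmas, avoids the induction. It still needs a
structure theorem for derivations of matrix algebras, the separate study
of diagonal matrices, and the invertibility argument. Recently Tian and Xu
\cite{TX} and Huang, Li and Li \cite{HLL} settled the case of arbitrary
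$C^\ast$-algebras. Their methods rely on $\ast$-representations, which a
general Banach algebra does not have.

In this note we prove the theorem of \cite{AK} by comparing the values of
$\Delta$ at two $2\times2$-matrices whose difference is a column times a
row. Such comparisons show that $\Delta$, after one derivation is
subtracted, acts entry by entry. Two more of them give the Leibniz rule
and additivity. Norms, inverses, Jordan derivations and the structure of
derivations play no part. In particular, the question from \cite{AK} has
an affirmative answer.

The starting observations are not new, although we prove them all.
Subtracting a derivation that agrees with $\Delta$ on two generators goes
back to \cite{Sem,KK}, and Lemma~\ref{units} is a variant of
\cite[Lemma~2.3]{AK}. Lemma~\ref{basic}(ii) is essentially
\cite[Lemma~2.11]{AK}. Lemma~\ref{basic}(i) applies to a difference $x-y$
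the zero-product identity that Bre\v{s}ar \cite{Bre07} studied for
additive maps. Its case of coordinate vectors occurs in
\cite[Lemma~2.12]{AK}, and versions for Hilbert space compressions occur
in \cite{NP} and \cite[Lemma~3.1]{TX}. Our contribution is to use it with
rows and columns having arbitrary entries in the algebra, and to show that
Lemma~\ref{basic} then suffices for the whole theorem. The attention to
rank-one differences is in the spirit of Hua's geometry of matrices
\cite{Hua}.

\section{2-local derivations on matrix algebras}

We write $x_{ij}\in\A$ for the entries of $x\in M_m(\A)$, $e_{ij}$ for the
matrix units, $\mathbf 1$ for the unit matrix and $x^T$ for the transpose.
Directly from the definition, a 2-local derivation is homogeneous,
vanishes at $0$ and $\mathbf 1$, and remains a 2-local derivation when a
derivation is subtracted from it.

\begin{theorem}\label{main}
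Let $\A$ be any unital algebra and let $m\geq2$. Then every 2-local
derivation on $M_m(\A)$ is a derivation.
\end{theorem}

The proof for even $m$, which includes the theorem of \cite{AK}, ends in
Subsection~\ref{two}. Subsection~\ref{general} is needed only for odd $m$.
Both rest on the next lemma.

\begin{lemma}\label{basic}
Let $\Delta$ be a 2-local derivation on $M_m(\A)$ and let
$x,y\in M_m(\A)$.
\begin{enumerate}
\item[(i)] If a row $\eta$ and a column $\xi$ over $\A$ satisfy
$\eta(x-y)=0$ and $(x-y)\xi=0$, then $\eta\Delta(x)\xi=\eta\Delta(y)\xi$.
\item[(ii)] If $\Delta(e_{ji})=0$ and $x_{ij}\in\{0,1\}$, then
$\Delta(x)_{ij}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p$ be the square matrix with all rows equal to $\eta$, and $q$
the one with all columns equal to $\xi$. Put $z=x-y$ and $D=D_{x,y}$.
Since $pz=zq=0$,
\[
0=D(pz)q=D(p)zq+pD(z)q=p\bigl(\Delta(x)-\Delta(y)\bigr)q.
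\]

(ii) The matrix $e_{ji}xe_{ji}$ is $0$ or $e_{ji}$. Applying
$D_{x,e_{ji}}$, which vanishes at $e_{ji}$, we get
$e_{ji}\Delta(x)e_{ji}=0$.
\end{proof}

\subsection{The case of $2\times2$-matrices}\label{two}

Throughout this subsection $\B$ is a unital algebra and
$\Phi:M_2(\B)\to M_2(\B)$ is a map with two properties:
\begin{enumerate}
\item[(A)] $\eta\Phi(x)\xi=\eta\Phi(y)\xi$ whenever a row $\eta$ and a
column $\xi$ over $\B$ satisfy $\eta(x-y)=0$ and $(x-y)\xi=0$;
\item[(B)] $\Phi(0)=\Phi(\mathbf 1)=0$, and $\Phi(x)_{ij}=0$ whenever
$i\neq j$ and $x_{ij}\in\{0,1\}$.
\end{enumerate}
These properties are preserved by two symmetries: interchanging the
indices $1$ and $2$, and transposition, that is, passing to the map
$x\mapsto\Phi(x^T)^T$ over the opposite algebra of $\B$.

\begin{lemma}\label{entry}
The entry $\Phi(x)_{ij}$ depends only on $x_{ij}$.
\end{lemma}

\begin{proof}
Write $x=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. We fix the second row
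$(c,d)$, vary the first, and use (A) with $\eta=(0,1)$. The choices
$\xi=(1,0)^T$ and $\xi=(0,1)^T$ show that $\Phi(x)_{21}$ is independent of
$b$ and $\Phi(x)_{22}$ is independent of $a$. So the second row of
$\Phi(x)$ has the form $(f(a),g(b))$. Now compare the first rows $(1,b)$
and $(a,1)$ with $(0,0)$, taking $\xi=(b,-1)^T$ and $\xi=(-1,a)^T$
respectively. This gives
\begin{equation}\label{fg}
g(b)-g(0)=\bigl(f(1)-f(0)\bigr)b,\qquad
f(a)-f(0)=\bigl(g(1)-g(0)\bigr)a.
\end{equation}
Hence either of the equalities $f(1)=f(0)$, $g(1)=g(0)$ makes both $f$
and $g$ constant.

Keep $d$ fixed and put $F(b,c)=\Phi(x)_{22}$. If $c\in\{0,1\}$, then $f=0$
by (B), so $F(b,c)$ does not depend on $b$. By transposition, if
$b\in\{0,1\}$, then $F(b,c)$ does not depend on $c$. Therefore, for an
arbitrary $c$,
\[
g(1)=F(1,c)=F(1,0)=F(0,0)=F(0,c)=g(0),
\]
and $f$ and $g$ are constant by \eqref{fg}.

Thus the second row of $\Phi(x)$ depends only on the second row of $x$. By
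the two symmetries, the same holds for each row and each column. If
$x_{ij}=y_{ij}$, take a matrix $z$ having the $i$-th row of $x$ and the
$j$-th column of $y$. Then $\Phi(x)_{ij}=\Phi(z)_{ij}=\Phi(y)_{ij}$.
\end{proof}

\begin{lemma}\label{leibniz}
There is an additive map $\delta:\B\to\B$ with
$\delta(rs)=\delta(r)s+r\delta(s)$ such that
$\Phi(x)_{ij}=\delta(x_{ij})$ for all $x,i,j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{entry} we may write $\Phi(x)_{ij}=\delta_{ij}(x_{ij})$, and
(B) gives $\delta_{ij}(0)=\delta_{ij}(1)=0$ for all $i,j$. Property (A) for
\[
x=\begin{pmatrix}1&s\\r&rs\end{pmatrix},\quad y=0,\quad
\eta=(-r,1),\quad \xi=(-s,1)^T
\]
reads
\[
\delta_{22}(rs)=\delta_{21}(r)s+r\delta_{12}(s).
\]
Putting $s=1$, and then $r=1$, we find
$\delta_{22}=\delta_{21}=\delta_{12}$. Interchanging the indices gives
$\delta_{11}=\delta_{12}$. So the four maps are a single map $\delta$, and
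it obeys the Leibniz rule. Finally, (A) for
\[
x=\begin{pmatrix}r+s&r\\r&r\end{pmatrix},\quad
y=\begin{pmatrix}s&0\\0&0\end{pmatrix},\quad
\eta=(1,-1),\quad \xi=(1,-1)^T
\]
reads $\delta(r+s)-\delta(r)=\delta(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for even $m$]
We have $M_m(\A)\cong M_2(\B)$ with $\B=M_{m/2}(\A)$. Let $\Delta$ be a
2-local derivation on $M_2(\B)$. Then $\Phi=\Delta-D_{e_{12},e_{21}}$ is a
2-local derivation vanishing at $e_{12}$ and $e_{21}$, so it satisfies (A)
and (B) by Lemma~\ref{basic}. By Lemma~\ref{leibniz} it is additive, and
\begin{equation}\label{product}
\Phi(xy)_{ij}
=\sum_k\bigl(\delta(x_{ik})y_{kj}+x_{ik}\delta(y_{kj})\bigr)
=\bigl(\Phi(x)y+x\Phi(y)\bigr)_{ij}.
\end{equation}
Being also homogeneous, $\Phi$ is a derivation, and hence so is $\Delta$.
\end{proof}

With $m=2^n$, this proves \cite[Theorem~2.1]{AK} in full.

\subsection{The general case}\label{general}

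To cover odd sizes we apply Lemma~\ref{leibniz} to submatrices. This
requires a normalization at all the matrix units.

\begin{lemma}\label{units}
Let $v=\sum_{k=1}^{m-1}e_{k,k+1}$ and $w=v^T$. A 2-local derivation
$\Delta$ on $M_m(\A)$ with $\Delta(v)=\Delta(w)=0$ vanishes at every
$e_{ij}$.
\end{lemma}

\begin{proof}
Put $t=\Delta(e_{ij})$. Applying $D_{v,e_{ij}}$ to the relations
\[
v^ie_{ij}=0,\qquad e_{ij}v^{m-j+1}=0,\qquad
v^{i-1}e_{ij}v^{m-j}=v^{m-1},
\]
we obtain $v^it=tv^{m-j+1}=v^{i-1}tv^{m-j}=0$. Hence $t_{kl}=0$ if $k>i$,
if $l<j$, or if $(k,l)=(i,j)$. In the same way, applying $D_{w,e_{ij}}$ to
$w^{m-i+1}e_{ij}=e_{ij}w^j=0$ gives $t_{kl}=0$ if $k<i$ or $l>j$. So
$t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for arbitrary $m\geq2$]
Let $\Delta$ be a 2-local derivation on $M_m(\A)$. After subtracting
$D_{v,w}$ we may assume, by Lemma~\ref{units}, that $\Delta$ vanishes at
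all matrix units. Choose two rows and two columns, and fix the entries of
$x$ outside the $2\times2$-submatrix that they determine. Let $\Phi$ send
this submatrix of $x$ to the corresponding submatrix of $\Delta(x)$. Then
$\Phi$ satisfies (A) by Lemma~\ref{basic}(i), with $\eta$ and $\xi$
extended by zeros. It satisfies (B) by Lemma~\ref{basic}(ii), which now
applies at every position. So Lemma~\ref{leibniz} holds for $\Phi$.

Any two positions lie in a common $2\times2$-submatrix. Hence changing one
entry of $x$ changes no other entry of $\Delta(x)$, and so
$\Delta(x)_{ij}=\delta_{ij}(x_{ij})$ for some maps $\delta_{ij}$. For the
same reason these maps all coincide, are additive and obey the Leibniz
rule. The calculation \eqref{product} and homogeneity show that $\Delta$
is a derivation.
\end{proof}

\section{An application to $AW^\ast$-algebras}

Theorem~\ref{main} also gives \cite[Theorem~3.1]{AK}, now a special case
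of the results of \cite{TX,HLL}, without using that derivations of
$AW^\ast$-algebras are inner. We need two standard facts. First,
derivations of a commutative $C^\ast$-algebra are zero
\cite[Section~4.1]{Sak}. Second, an $AW^\ast$-algebra $\A$ has orthogonal
central projections $z_k$ with supremum $1$ such that each $z_k\A$ is
either commutative or isomorphic to $M_m(\B)$ for some $m\geq2$ and some
unital algebra $\B$. Indeed, the finite type~I part splits into
homogeneous parts, while the unit of the remaining part is a sum of two
equivalent orthogonal projections (see \cite{Ber}).

\begin{theorem}
Every 2-local derivation $\Delta$ on an $AW^\ast$-algebra $\A$ is a
derivation.
\end{theorem}

\begin{proof}
Derivations vanish at central projections, so they commute with
multiplication by $z_k$. Using $D_{x,z_kx}$ we get
$\Delta(z_kx)=z_k\Delta(x)$, and $\Delta$ restricts to a 2-local
derivation on $z_k\A$. This restriction is zero in the commutative case
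and is a derivation by Theorem~\ref{main} otherwise. Hence every $z_k$
annihilates the elements
\[
\Delta(x+y)-\Delta(x)-\Delta(y),\qquad
\Delta(xy)-\Delta(x)y-x\Delta(y).
\]
Since $\sup_k z_k=1$, both are zero. As $\Delta$ is homogeneous, it is a
derivation.
\end{proof}

\end{document}
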